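# On the structure of external Płonka sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bochvar algebras form the quasivariety $\mathsf{BCA}$ generated by a three-element Płonka sum with external operations. We extend their representation theorem, due to Bonzio and Pra Baldi, to the whole variety generated by a class of Płonka sums, finite or infinite, whose fibers have an if-then-else term and whose external operations define equality. The representation is a categorical equivalence, and it covers the $n$-valued Bochvar algebras for every $n$. In the finitely generated case we show that the variety is $Q$-universal, and we give an exact criterion under which the quasivariety has finitely many subquasivarieties; otherwise it is $Q$-universal too. Finally, exactly eleven subquasivarieties of $\mathbb V(\mathsf{BCA})$ have the amalgamation property.

&nbsp;

Bochvar's logic [2] has two kinds of connectives. The internal ones propagate a non-classical value, while the external ones always return a classical value. In algebraic terms, the internal operations form a Płonka sum and the external operations map it into its lowest fiber. Finn and Grigolia [8] introduced the corresponding quasivariety $\mathsf{BCA}$, together with an $n$-valued version for each $n\ge 3$.

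Bonzio and Pra Baldi [4, Thm. 3.15] represented each member of $\mathsf{BCA}$ as a Płonka sum of intervals of one Boolean algebra. They also showed that $\mathsf{BCA}$ has just three non-trivial subquasivarieties. Bonzio, Paoli and Pra Baldi [3] strengthened the representation to an equivalence between $\mathsf{BCA}$ and Boolean algebras with a distinguished meet-subsemilattice. They observed that these pairs form a full subcategory of a comma category, and they axiomatized the variety $\mathbb V(\mathsf{BCA})$. In other directions, [7] describes the reducts of models of external three-valued logics, and [5] represents modal expansions of Bochvar algebras.

Our main result, Theorem 6, removes three restrictions from the representations of [3, 4]. The fibers need not be Boolean, the generating algebras may have any size and any semilattice of indexes, and the whole generated variety is represented. For $\mathbb V(\mathsf{BCA})$ we obtain the entire comma category considered in [3]. The method combines Płonka sums with the sheaf representation of discriminator varieties [6, 9], from which we borrow the translation of open formulas into terms and the patching argument.

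Two statements of [4] need correction. The converse of the representation theorem requires an additional condition (Example 10), and the quasivariety $\mathsf{NBCA}$ does not have the amalgamation property (Remark 18).

There are four sections. Section 1 introduces external Płonka sums, and Section 2 proves the representation theorem. Section 3 establishes the dichotomy for lattices of subquasivarieties. In particular, the lattice for $n$-valued Bochvar algebras is finite exactly when $n\le4$. Section 4 treats amalgamation. A combinatorial lemma is proved in Appendix A.

## 1. External Płonka sums

By a *semilattice* we mean a join-semilattice with least element $0$. Homomorphisms and subsemilattices respect $0$. Let $(\mathbf A_s)_{s\in S}$ be similar algebras indexed by a semilattice, with compatible homomorphisms $p_{st}\colon\mathbf A_s\to\mathbf A_t$ for $s\le t$. Their *Płonka sum* is the disjoint union of the *fibers* $A_s$. An operation is computed after sending its arguments to the fiber indexed by the join of their indexes, and constants are taken in $\mathbf A_0$.

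Fix a language whose symbols are divided into *internal* and *external* ones. All constants are internal, and they include $0$ and $1$. Fix also an internal ternary term $q$ and a binary term $\equiv$.

**Definition 1.** An algebra $\mathbf M$ with $0\ne1$ is an *external Płonka sum* if:

- (E1) its internal reduct is a Płonka sum of algebras satisfying $q(1,y,z)\approx y$ and $q(0,y,z)\approx z$;
- (E2) its external operations take values in the lowest fiber;
- (E3) $a\equiv b$ is $1$ when $a=b$, and $0$ otherwise.

Algebras satisfying the identities in (E1) are called *Church algebras* [10]. They include rings with unit and Boolean, Heyting, De Morgan and MV-algebras. Any Płonka sum of such algebras with $0\neq 1$ becomes an external Płonka sum when $\equiv$ is added as an external operation.

**Example 2.** For $n\geq 3$, the algebra $\mathbf{WK}^e_n$ of Finn and Grigolia [8] has universe $\{0,\frac1{n-1},\dots,1\}$. Its internal reduct is the Płonka sum of the Boolean algebras $\{a,1-a\}$, for $a\le\frac12$, where $a$ is the zero and the fibers are ordered by $a$. For each element $m$ there is an external operation $J_m$, which sends $m$ to $1$ and everything else to $0$. We take
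$$q(w,y,z)=(w\wedge y)\vee(\neg w\wedge z),\qquad y\equiv z=\bigvee_m(J_my\wedge J_mz).$$
The algebra $\mathbf{WK}^e=\mathbf{WK}^e_3$ generates $\mathsf{BCA}$. Our $J_0,J_{1/2},J_1$ are written $J_0,J_1,J_2$ in [4].

Put $y\cdot z=q(1,y,z)$. Since $0\ne1$, all three variables occur in $q$. Hence $a\cdot b=p_{s,s\vee t}(a)$ when $a,b$ have indexes $s,t$.

We use the following theorem of Płonka [11, 12, 13]. If a variety satisfies $y\cdot z\approx y$, for a term in which both variables occur, then the Płonka sums of its members form a variety. In such a sum, $a$ and $b$ lie in the same fiber if and only if $a\cdot b=a$ and $b\cdot a=b$. In particular, homomorphisms send fibers into fibers and induce homomorphisms of the index semilattices.

The element $0\cdot a$ is the zero of the fiber of $a$, so (E2) is expressed by the identities $0\cdot g(\bar y)\approx0$ for external $g$. Thus (E1) and (E2) pass to generated varieties, and external Płonka sums form a universal class. By (E3), every homomorphism between external Płonka sums is injective.

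Throughout, **$\mathsf K$ is a class of external Płonka sums, at least one of which has more than one fiber.** (Otherwise $\mathsf K$ generates a discriminator variety.) We write $\mathbb V(\mathsf K)$ and $\mathbb Q(\mathsf K)$ for the generated variety and quasivariety. Without changing either, we assume that $\mathsf K$ is closed under isomorphisms, subalgebras and ultraproducts. Then $\mathbb Q(\mathsf K)=ISP(\mathsf K)$.

We regard a semilattice as an algebra of our language: internal operations return the join of their arguments, while constants and external operations return $0$. Let $\mathbf S_2$ be the two-element semilattice. A member of $\mathsf K$ with several fibers maps onto $\mathbf S_2$, by sending exactly the lowest fiber to $0$. Hence every semilattice belongs to $ISP(\mathbf S_2)\subseteq\mathbb V(\mathsf K)$.

## 2. External Płonka sums and sheaves

We first attach a Boolean algebra to each $\mathbf A\in\mathbb V(\mathsf K)$. Let $B_{\mathbf A}=\{e\in A:(e\equiv1)=e\}$, with the operations
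$$e\wedge e'=q(e,e',0),\qquad e\vee e'=q(e,1,e'),\qquad\neg e=q(e,0,1).$$

**Lemma 3.** *Let $\mathbf A\in\mathbb V(\mathsf K)$.*

1. *$B_{\mathbf A}$ is a Boolean algebra. It lies in the lowest fiber and contains every element $a\equiv b$.*
2. *For each ultrafilter $x$ of $B_{\mathbf A}$, the relation $\theta_x=\{(a,b):(a\equiv b)\in x\}$ is a congruence with $\mathbf A/\theta_x\in\mathsf K$. It relates $e\in B_{\mathbf A}$ to $1$ if $e\in x$, and to $0$ otherwise.*
3. *A homomorphism $\varphi$ from $\mathbf A$ to a member of $\mathsf K$ has kernel $\theta_x$, where $x=B_{\mathbf A}\cap\varphi^{-1}(1)$.*
4. *If $a,b$ lie in the same fiber and $(a,b)\in\theta_x$ for every $x$, then $a=b$.*

*Proof.* (1) In $\mathsf K$, a Boolean combination $t$ of terms $y\equiv z$ takes values in $\{0,1\}$, where the displayed operations are the usual ones. So $\mathsf K$ satisfies $(t\equiv1)\approx t$, $0\cdot t\approx0$, and all instances of Boolean laws by such terms. These identities hold in $\mathbf A$.

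(2) For an open formula $\Phi$, form a term $t_\Phi$ by replacing $\approx$ with $\equiv$ and the connectives with the displayed operations. If $\Phi$ is valid in $\mathsf K$, then $t_\Phi\approx1$ holds in $\mathsf K$, hence in $\mathbf A$. Applied to the axioms of equality, this shows that $\theta_x$ is a congruence. By induction on $\Phi$,
$$\mathbf A/\theta_x\models\Phi(\bar a/\theta_x)\iff t_\Phi(\bar a)\in x.$$
Thus $\mathbf A/\theta_x$ satisfies the universal theory of $\mathsf K$, and belongs to $\mathsf K$. The last claim follows from $(e\equiv1)=e$ and $(e\equiv0)=\neg e$.

(3) The map $\varphi$ restricts to a Boolean homomorphism $B_{\mathbf A}\to\{0,1\}$, and $\varphi(a)=\varphi(b)$ if and only if $\varphi(a\equiv b)=1$.

(4) The identity $q(y\equiv z,y,z)\approx z\cdot y$ holds in $\mathsf K$, as one sees by distinguishing equal and unequal arguments. Our hypothesis gives $(a\equiv b)=1$. Therefore $a=a\cdot b=q(1,a,b)=b\cdot a=b$. ∎

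A *sheaf* over a space $X$ is a local homeomorphism $E\to X$ whose stalks $\mathbf M_x$ are algebras, with continuous operations. Sections are continuous, and global unless called local. We write $\Gamma(U)$ for the set of sections with values in $U\subseteq E$. Stone spaces may be empty.

**Definition 4.** A *$\mathsf K$-system* $\mathbb E$ consists of a sheaf $E$ over a Stone space $X$ with stalks in $\mathsf K$, a semilattice $S$, and an open cover $(E_s)_{s\in S}$ of $E$. The sets $E_s(x)=E_s\cap M_x$ must satisfy:

- (S1) $E_s(x)$ is a subalgebra, in the internal language, of some fiber of $\mathbf M_x$;
- (S2) $E_s(x)\cdot E_t(x)\subseteq E_{s\vee t}(x)$;
- (S3) $E_0(x)$ contains $0$ and all values of the external operations of $\mathbf M_x$.

The system is *separated* if, whenever $s\ne t$, there is an $x$ such that $E_s(x)$ and $E_t(x)$ lie in different fibers.

A *morphism* $\mathbb E\to\mathbb E'$ consists of a continuous map $g\colon X'\to X$, a homomorphism $h\colon S\to S'$, and homomorphisms $\varphi_{x'}\colon\mathbf M_{g(x')}\to\mathbf M'_{x'}$ that send $E_s(g(x'))$ into $E'_{h(s)}(x')$. We require that, for each $a\in\Gamma(E)$, the map $a^*(x')=\varphi_{x'}(a(g(x')))$ be continuous.

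To a system we associate the set
$$\mathbf A(\mathbb E)=\{(a,s):s\in S,\ a\in\Gamma(E_s)\}\subseteq\Gamma(E)\times S.$$

**Lemma 5.** *$\mathbf A(\mathbb E)$ is a subalgebra of $\prod_x\mathbf M_x\times S$, and so belongs to $\mathbb V(\mathsf K)$. Its fibers are the sets $\Gamma(E_s)\times\{s\}$. The evaluation $\mathrm{ev}_x(a,s)=a(x)$ maps the fiber of index $s$ onto $E_s(x)$, and hence maps $\mathbf A(\mathbb E)$ onto $\mathbf M_x$.*

*Proof.* The set $E_s$ is open and meets every stalk. Each of its points lies on a local section of $E_s$ with clopen domain. By compactness, finitely many further local sections, restricted to disjoint clopen sets, complete this to a global one. So $\Gamma(E_s)$ is non-empty and evaluates onto each $E_s(x)$.

Closure under constants and external operations follows from (S1) and (S3). Let $o$ be an internal operation, $a_i\in\Gamma(E_{s_i})$ and $s=s_1\vee\dots\vee s_k$. By (S2), the section $b=a_1\cdots a_k$ and all the sections $a_i\cdot b$ belong to $\Gamma(E_s)$. By (S1), so does
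$$o(a_1,\dots,a_k)=o(a_1\cdot b,\dots,a_k\cdot b).$$
Finally, (S1) gives $a\cdot b=a$ for $a,b\in\Gamma(E_s)$. Hence two elements lie in the same fiber exactly when their second coordinates agree. ∎

A morphism of systems induces the homomorphism $(a,s)\mapsto(a^*,h(s))$, so the construction is a functor.

**Theorem 6 (Representation).** *The functor $\mathbb E\mapsto\mathbf A(\mathbb E)$ is an equivalence between the category of $\mathsf K$-systems and the variety $\mathbb V(\mathsf K)$. Moreover, $\mathbf A(\mathbb E)\in\mathbb Q(\mathsf K)$ if and only if $\mathbb E$ is separated.*

*Proof.* Let $\mathbf A\in\mathbb V(\mathsf K)$ have fibers $(\mathbf A_s)_{s\in S}$, and let $X$ be the Stone space of $B_{\mathbf A}$. Let $E$ be the disjoint union of the algebras $\mathbf A/\theta_x$, and put $\hat a(x)=a/\theta_x$. The maps $\hat a$ and $\hat b$ agree exactly on the clopen set given by $a\equiv b$. Hence the sets $\hat a(U)$, for clopen $U$, form a basis that makes $E$ a sheaf and each $\hat a$ a section. Define
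$$E_s=\bigcup_{a\in A_s}\hat a(X).$$
These sets form an open cover. Each quotient map restricts to a homomorphism from $\mathbf A_s$ into a fiber, which gives (S1). Conditions (S2) and (S3) follow from $A_s\cdot A_t\subseteq A_{s\vee t}$ and (E2).

The map sending $a\in A_s$ to $(\hat a,s)$ is a homomorphism into $\mathbf A(\mathbb E)$. It is injective by Lemma 3(4). It is clearly onto if $X$ is empty. Otherwise, let $\sigma\in\Gamma(E_s)$. Near each point, $\sigma$ agrees with some $\hat a$ with $a\in A_s$. By compactness, there are a partition of unity $e_1,\dots,e_k$ in $B_{\mathbf A}$ and elements $a_i\in A_s$ such that $\sigma=\hat a_i$ on $e_i$. The element
$$a=q(e_1,a_1,q(e_2,a_2,\dots q(e_{k-1},a_{k-1},a_k)\dots))$$
belongs to $A_s$, and $\hat a=\sigma$ by Lemma 3(2). Thus $\mathbf A\cong\mathbf A(\mathbb E)$.

Next we show that the functor is full and faithful. The Boolean algebra of $\mathbf A(\mathbb E)$ consists of the pairs $(e,0)$ where $e$ is a $\{0,1\}$-valued section. Its Stone space is therefore $X$, and $\mathrm{ev}_x$ has kernel $\theta_x$.

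Let $\psi\colon\mathbf A(\mathbb E)\to\mathbf A(\mathbb E')$ be a homomorphism. Let $h$ be the induced map on indexes, and let $g$ be the Stone dual of the restriction of $\psi$ to the Boolean algebras. By Lemma 3(3), $\mathrm{ev}_{x'}\circ\psi$ has kernel $\theta_{g(x')}$. So there is a unique homomorphism $\varphi_{x'}$ with
$$\mathrm{ev}_{x'}\circ\psi=\varphi_{x'}\circ\mathrm{ev}_{g(x')}.$$
By Lemma 5, it sends $E_s(g(x'))$ into $E'_{h(s)}(x')$. For $a\in\Gamma(E_s)$ we have $\psi(a,s)=(a^*,h(s))$, so $a^*$ is continuous. Every section of $E$ agrees locally with sections of this kind, so $a^*$ is continuous for all $a\in\Gamma(E)$. We have found a morphism inducing $\psi$. Any morphism inducing $\psi$ has the same $h$ and $g$, and then the same $\varphi_{x'}$.

Finally, by Lemma 3(3), $\mathbf A(\mathbb E)\in ISP(\mathsf K)$ if and only if the evaluations separate its elements. This means that the sets $\Gamma(E_s)$ are pairwise disjoint, which holds in a separated system. Conversely, if $E_s(x)$ and $E_t(x)$ lie in the same fiber for every $x$, then $0\cdot a\in\Gamma(E_s)\cap\Gamma(E_t)$ for any $a\in\Gamma(E_s)$. ∎

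Theorem 6 and Lemma 5 give the following at once. For the three-valued case, compare the study of $\mathbb V(\mathsf{BCA})$ in [3, §4].

**Corollary 7.** $\mathbb V(\mathsf K)=ISP(\mathsf K\cup\{\mathbf S_2\})$.

For the $n$-valued Bochvar algebras the sheaf can be eliminated. If $C$ is a finite algebra and $B$ is a Boolean algebra, let $C[B]$ be the algebra of continuous maps from the Stone space of $B$ to $C$.

**Corollary 8.** *Let $\mathbf M$ be a finite external Płonka sum with index semilattice $C\neq\{0\}$. Suppose that every $J_m$ is a term operation and every fiber is generated by its constants, as in $\mathbf{WK}_n^e$. Then $\mathbb V(\mathbf M)$ is equivalent to the category of triples $(B,S,f)$, where $B$ is a Boolean algebra, $S$ is a semilattice and $f\colon S\to C[B]$ is a homomorphism. Morphisms are pairs of homomorphisms $B\to B'$ and $S\to S'$ commuting with $f$ and $f'$. The algebra of a triple is*
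$$\{(a,s)\in\mathbf M[B]\times S:\ a(x)\in M_{f(s)(x)}\text{ for all }x\},$$
*and it belongs to $\mathbb Q(\mathbf M)$ if and only if $f$ is injective.*

*Proof.* Here $\mathsf K=IS(\mathbf M)$. A stalk has exactly one embedding into $\mathbf M$, since $a$ must go to the $m$ with $J_ma=1$. For a local section, the condition $J_ma(x)=1$ is open in $x$. Hence the sheaf of a system is an open subspace of $X\times M$, with $M$ discrete.

By (S1), each $E_s(x)$ is a whole fiber $M_{f(s)(x)}$ of $\mathbf M$. Openness of $E_s$ says that $f(s)$ is continuous, and (S2) and (S3) say that $f$ is a homomorphism. Conversely, every such $f$ defines a system with $E=\bigcup_sE_s$. The maps $\varphi_{x'}$ in a morphism must be inclusions, and the conditions on them reduce to $f'(h(s))=f(s)\circ g$. Separation is injectivity of $f$. Now apply Theorem 6 and Stone duality. ∎

For $n=3$ we have $C[B]\cong B$. In the algebra of a triple, the lowest fiber is $B$, and $\mathbf A_s$ is its quotient by the ideal generated by $f(s)$. On $A_s$, the operation $J_{1/2}$ is constantly $f(s)$, and $J_1$ sends the class of $b$ to $b\wedge\neg f(s)$. Up to complementation, the triples with injective $f$ are the systems of [3]. In the language of [4], we obtain the following.

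**Corollary 9.** *A Płonka sum of Boolean algebras $(\mathbf A_s)_{s\in S}$ is the reduct of a member of $\mathbb V(\mathsf{BCA})$ if and only if there are elements $a_s\in A_0$ such that:*

1. *$p_{0s}$ maps the interval algebra $[0,a_s]$ isomorphically onto $\mathbf A_s$;*
2. *$a_{s\vee t}=a_s\wedge a_t$ for all $s,t$.*

*The expansion is unique: on $A_s$, the operation $J_1$ is the inverse of the isomorphism in (1). It is a Bochvar algebra if and only if the $a_s$ are pairwise distinct.*

*Proof.* Condition (1) says that $p_{0s}$ is onto and that its kernel ideal is generated by $\neg a_s$. It determines $a_s$ and forces $a_0=1$. It also makes the $p_{st}$ the canonical maps between quotients, since $p_{st}p_{0s}=p_{0t}$. Condition (2) then says that $f(s)=\neg a_s$ is a homomorphism. The claims follow from Corollary 8. ∎

**Example 10.** Let $S=\{0,s,t,s\vee t\}$ have four elements, and put
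$$a_0=\{1,2,3\},\qquad a_s=\{1,3\},\qquad a_t=\{2,3\},\qquad a_{s\vee t}=\emptyset.$$
Take the power sets of these sets as fibers, with intersections as the homomorphisms. Every homomorphism between distinct fibers is surjective and non-injective, condition (1) holds, and the assignment $i\mapsto a_i$ is injective and order-reversing. So the hypotheses of [4, Thm. 3.17] are satisfied. But (2) fails, and the sum is not the reduct of a Bochvar algebra. Condition (2) must therefore be added to that theorem. It is already built into the systems of [3].

Theorem 6 can fail if either the equality test or the if-then-else term is omitted.

**Example 11.** (a) Let $\mathbf M$ be the reduct of $\mathbf{WK}^e$ whose only external operation is $J_{1/2}$. It satisfies (E1) and (E2). In the product of its subalgebra $\{0,1\}$ with $\mathbf S_2$, collapse the upper fiber to a point. The quotient has an element $a=\neg a$ with $J_{1/2}a=0$, so it has no homomorphism to $\mathbf M$. It is not a semilattice either. Thus Corollary 7 fails.

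(b) Let the internal symbols be $0$, $1$ and $\cdot$. Let $\mathbf M$ be the Płonka sum of $\{0,1,m\}$, with $y\cdot z=y$, and a trivial upper fiber. Add two external operations: $\equiv$, and the binary operation sending $(1,1)$ to $1$ and all other pairs to $0$. Then $\{0,1\}^2\cup\{(m,m)\}$ is a subalgebra of $\mathbf M^2$ with a single fiber, of size five. It does not come from a system, because that fiber would be a finite product of sets of size at most three.

## 3. On quasivarieties of external Płonka sums

In this section the language is finite, and $\mathsf K$ consists, up to isomorphism, of finitely many finite algebras.

A quasivariety is *$Q$-universal* if the lattice of subquasivarieties of every quasivariety of finite type is a homomorphic image of a sublattice of its own. It then has continuum many subquasivarieties. We use the following criterion.

**Theorem 12** (Adams and Dziobiak [1]). *Suppose that a quasivariety of finite type contains finite algebras $\mathbf F_P$, indexed by the finite subsets of a countably infinite set, such that:*

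- *(P1) $\mathbf F_\emptyset$ is trivial;*
- *(P2) $\mathbf F_{R\cup R'}\in\mathbb Q(\mathbf F_R,\mathbf F_{R'})$;*
- *(P3) if $P\ne\emptyset$ and $\mathbf F_P\in\mathbb Q(\mathbf F_R)$, then $P=R$;*
- *(P4) if $\mathbf F_P$ embeds in $\mathbf D\times\mathbf D'$, for finite $\mathbf D,\mathbf D'$ in the quasivariety generated by the family, then $P=R\cup R'$ for some $R,R'$ with $\mathbf F_R\in\mathbb Q(\mathbf D)$ and $\mathbf F_{R'}\in\mathbb Q(\mathbf D')$.*

*Then the quasivariety is $Q$-universal.*

For $\mathbf M\in\mathsf K\cup\{\mathbf S_2\}$, let $\mathbf M^\circ$ be the subalgebra generated by the values of the external operations. It lies in the lowest fiber. Call $\mathbf M$ *flat* if $\mathbf M=\mathbf M^\circ$.

Fix $\mathbf W\in\mathsf K$ of least size among the members with more than one fiber. For any non-zero index $s$, the set $W^\circ\cup p_{0s}(W^\circ)$ is a subalgebra. By minimality, $\mathbf W$ has exactly the two fibers $W^\circ$ and $p_{0s}(W^\circ)$, and all its proper subalgebras lie in $W^\circ$.

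Let $\mathbf N$ be either $\mathbf S_2$ or a non-flat member of $\mathsf K$ not isomorphic to $\mathbf W$. We construct a family as in Theorem 12 inside $\mathbb Q(\mathbf W,\mathbf N)$.

For each prime $p$, let $G_p$ be a cycle of length $3p$ whose vertices are colored $0,1,2,0,1,2,\dots$ in order. The cycles are disjoint, and $*$ and the $c_p$ are further distinct points. For a non-empty finite set $P$ of primes, put
$$T_P=\{*\}\cup\bigcup_{p\in P}G_p,\qquad\Omega_P=T_P\cup\{c_p:p\in P\}.$$
Call $Z\subseteq\Omega_P$ *closed* if it satisfies the following conditions, of which the third is imposed only when $\mathbf N=\mathbf S_2$:

- (C1) if $Z$ contains an edge of $G_p$, then $c_p\in Z$;
- (C2) if $Z$ contains $*$ and two vertices of different colors, then $Z=\Omega_P$;
- (C3) if $Z$ contains $*$ and some $c_p$, then $Z=\Omega_P$.

Intersections of closed sets are closed, and so are $\emptyset$ and all singletons.

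Consider tuples $a$ indexed by $\Omega_P$, with values in $W$ on $T_P$ and in $N$ at the points $c_p$. Let $Z(a)$ be the set of coordinates at which $a$ lies in $W^\circ$ or $N^\circ$, respectively. Define
$$F_P=\{a:Z(a)\text{ is closed}\}.$$

This is a subalgebra of the product. Indeed, constants and values of external operations have $Z=\Omega_P$. For an internal operation $o$ we have $Z(o(\bar a))\supseteq\bigcap_iZ(a_i)$, with equality on $T_P$. If $\mathbf N=\mathbf S_2$, equality holds everywhere. Otherwise (C3) is not imposed, and adding points $c_p$ to a closed set leaves it closed.

Every closed set has the form $Z(a)$, and $\mathbf F_P$ projects onto each factor. We let $\mathbf F_\emptyset$ be trivial and $\Omega_\emptyset=\emptyset$. For $Y\subseteq\Omega_P$, let $\kappa(Y)$ be the kernel of the restriction of tuples in $\mathbf F_P$ to $Y$.

**Lemma 13.** *Let $P,R\neq\emptyset$, and let $\varphi\colon\mathbf F_P\to\mathbf F_R$ be a homomorphism. Then one of the following holds:*

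1. *$\kappa(T_P)\subseteq\ker\varphi$;*
2. *$R\subseteq P$ and $\ker\varphi=\kappa(\Omega_R)$.*

The proof is given in Appendix A.

**Theorem 14.** *The variety $\mathbb V(\mathsf K)$ is $Q$-universal. If $\mathsf K$ has only one non-flat member up to isomorphism, then $\mathbb Q(\mathsf K)$ has finitely many subquasivarieties. Otherwise $\mathbb Q(\mathsf K)$ is $Q$-universal.*

*Proof.* For both claims of $Q$-universality it suffices to verify (P2)–(P4). We take $\mathbf N=\mathbf S_2$ for the variety and $\mathbf N\in\mathsf K$ for the quasivariety.

(P2) For $R\subseteq P$, the intersection of a closed subset of $\Omega_P$ with $\Omega_R$ is closed in $\Omega_R$. So restriction embeds $\mathbf F_{R\cup R'}$ in $\mathbf F_R\times\mathbf F_{R'}$.

(P3) For $p\in P$, choose $a_p,b_p\in F_P$ that differ only at $c_p$, with $Z(a_p)=\emptyset$ and $Z(b_p)=\{c_p\}$. If $\mathbf F_P\in ISP(\mathbf F_R)$, each such pair is separated by a homomorphism into $\mathbf F_R$. Lemma 13 gives $p\in R\subseteq P$ for every $p\in P$.

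(P4) We may assume $P\ne\emptyset$. Let $\beta\colon\mathbf F_P\to\mathbf D$ be the first component of the embedding. In a finite language, a finite subalgebra of an ultraproduct embeds in one of the factors. Hence the homomorphisms $\psi$ from $\mathbf D$ to non-trivial members of the family separate the elements of $\mathbf D$. Let $R\subseteq P$ be the union of the indexes of those members for which some $\psi\beta$ satisfies Lemma 13(2). Then
$$\kappa(T_P\cup\Omega_R)\subseteq\ker\beta\subseteq\kappa(\Omega_R).\tag{1}$$
Define $R'$ from $\mathbf D'$ in the same way. Each pair $a_p,b_p$ is separated in $\mathbf D$ or in $\mathbf D'$, so $P=R\cup R'$. By symmetry, it remains to embed $\mathbf F_R$ in $\mathbf D$ when $R\ne\emptyset$.

Fix vertices $v_0,v_1,v_2\in T_R$ of colors $0,1,2$. Extend $a\in F_R$ to a tuple $\tilde a$ on $\Omega_P$ as follows. Each new vertex of color $i$ receives the value $a(v_i)$. Each new $c_p$ receives a value outside $N^\circ$ if $*\in Z(a)\ne\Omega_R$, and a value in $N^\circ$ otherwise. Then $Z(\tilde a)$ is closed:

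- If $Z(a)=\Omega_R$, then $Z(\tilde a)=\Omega_P$.
- If $*\notin Z(a)$, only (C1) matters, and $Z(\tilde a)$ contains all the new $c_p$.
- Otherwise all vertices in $Z(\tilde a)$ have the same color, and no new $c_p$ belongs to it.

The restriction of $\tilde a$ to $T_P\cup\Omega_R$ depends homomorphically on $a$. By (1), the map $a\mapsto\beta(\tilde a)$ is an embedding.

Now suppose that $\mathbf W$ is the only non-flat member of $\mathsf K$. By Theorem 6, a finite $\mathbf A\in\mathbb Q(\mathsf K)$ can be identified with
$$\bigcup_{s\in S}\ \prod_{x\in X}E_s(x)\ \subseteq\ \prod_{x\in X}\mathbf M_x,$$
where $X$ and $S$ are finite. Each stalk is flat or a copy of $\mathbf W$. Since $M_x^\circ\subseteq E_0(x)$ and $E_0(x)\cdot E_s(x)\subseteq E_s(x)$, every $E_s(x)$ is a whole fiber. For the greatest $s$, it is the upper fiber in each copy of $\mathbf W$.

Identify isomorphic stalks. Then $\mathbf A$ contains all tuples that take equal values at equal stalks. These form a copy of the product $\mathbf A'$ of the distinct stalks. Conversely, $\prod_x\mathbf M_x$ embeds in a power of $\mathbf A'$. Thus $\mathbb Q(\mathbf A)=\mathbb Q(\mathbf A')$, and there are finitely many possibilities for $\mathbf A'$. By local finiteness, every subquasivariety is generated by its finite members, and the claim follows. ∎

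**Corollary 15.** *Let $\mathbf M$ be a finite external Płonka sum with more than one fiber, whose external operations take values in $\{0,1\}$. If $\mathbf M$ has exactly two subalgebras, the non-trivial subquasivarieties of $\mathbb Q(\mathbf M)$ are*
$$\mathbb Q(\mathbf M^\circ)\subsetneq\mathbb Q(\mathbf M\times\mathbf M^\circ)\subsetneq\mathbb Q(\mathbf M).$$
*Otherwise $\mathbb Q(\mathbf M)$ is $Q$-universal. For $\mathbf{WK}^e_n$, the first case occurs exactly when $n\in\{3,4\}$. The variety $\mathbb V(\mathbf{WK}_n^e)$ is $Q$-universal for every $n\geq 3$.*

*Proof.* The only flat subalgebra is the least one, $\mathbf M^\circ$. So Theorem 14 gives the dichotomy, and its proof gives the list. The inclusions are strict because $\mathbf M\times\mathbf M^\circ$ fails $y\cdot z\approx y$, and $\mathbf M$ has no homomorphism to $\mathbf M^\circ$. The subalgebras of $\mathbf{WK}^e_n$ are the unions of fibers that include the lowest one, and there are $2^{\lfloor(n-1)/2\rfloor}$ of them. ∎

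The case $n=3$ of the chain is the one found in [4]. By (E3), the logic of the matrix $\langle\mathbf M,\{1\}\rangle$ is algebraized by $\mathbb Q(\mathbf M)$, through $y\approx1$ and $y\equiv z$. Hence $n$-valued Bochvar logic has continuum many finitary extensions for every $n\ge5$.

## 4. Amalgamation

A class has the *amalgamation property* (AP) if any two embeddings $\mathbf A\to\mathbf A_1$ and $\mathbf A\to\mathbf A_2$ in the class can be completed to a commuting square of embeddings in the class. The next result needs no finiteness assumption. Like the proof for $\mathsf{BCA}$ in [4], it builds an amalgam as a product of separating homomorphisms.

**Theorem 16.** *If one of $\mathsf K$, $\mathbb Q(\mathsf K)$, $\mathbb V(\mathsf K)$ has (AP), then all three do. In particular, $\mathbb Q(\mathbf{WK}_n^e)$ and $\mathbb V(\mathbf{WK}_n^e)$ have (AP) for every $n$.*

*Proof.* If members of $\mathsf K$ have an amalgam $\mathbf D\in\mathbb V(\mathsf K)$, then $B_{\mathbf D}$ is non-trivial, and any $\mathbf D/\theta_x$ is an amalgam in $\mathsf K$.

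Conversely, suppose that $\mathsf K$ has (AP), and let $\mathbf A\le\mathbf A_1,\mathbf A_2$ in $\mathbb V(\mathsf K)$. Given an ultrafilter $x_1$ of $B_{\mathbf A_1}$, extend $x=x_1\cap B_{\mathbf A}$ to an ultrafilter $x_2$ of $B_{\mathbf A_2}$. Amalgamate the algebras $\mathbf A_i/\theta_{x_i}$ over $\mathbf A/\theta_x$. This gives homomorphisms from $\mathbf A_1$ and $\mathbf A_2$ to a member of $\mathsf K$ that agree on $\mathbf A$, the first with kernel $\theta_{x_1}$.

A homomorphism $\mathbf A_1\to\mathbf S_2$ corresponds to an ideal of the index semilattice. Restrict this ideal to the indexes of $\mathbf A$, and take its downward closure among the indexes of $\mathbf A_2$. This gives a homomorphism $\mathbf A_2\to\mathbf S_2$ with the same restriction to $\mathbf A$.

Take the product of all these pairs, and of those obtained by exchanging $\mathbf A_1$ and $\mathbf A_2$. By Corollary 7 it is an amalgam. If $\mathbf A_1,\mathbf A_2\in\mathbb Q(\mathsf K)$, the factors $\mathbf S_2$ can be omitted. Finally, $IS(\mathbf{WK}_n^e)$ has (AP), since each member has a unique embedding into $\mathbf{WK}_n^e$. ∎

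We now determine which of the continuum many subquasivarieties of $\mathbb V(\mathsf{BCA})$ have (AP). We identify algebras with their triples $(B,S,f)$, where $f\colon S\to B$. Products are computed componentwise. By Lemma 3(4), a morphism is an embedding exactly when both its components are injective. Writing $2$ for $\{0,1\}$, we have $\mathbf{WK}^e=(2,2,\mathrm{id})$. Its two-element subalgebra $\mathbf B_2$ has $S=\{0\}$, while $\mathbf S_2$ has trivial $B$.

Consider the following conditions, each quantified over all $s,t\in S$:

- (Z) $f(s)=0$;
- (T) if $0=1$ in $B$, then $s=0$;
- (D) if $f(s)=0$, then $s=0$;
- (F) if $f(s)=f(t)=1$, then $s=t$.

They are quasi-identities, since $f$ is computed by $J_{1/2}$ and equality of indexes is expressed by $0\cdot y\approx0\cdot z$. We denote the corresponding subquasivarieties by $\mathsf V_Z$, $\mathsf V_T$, $\mathsf V_{DF}$, and so on.

**Lemma 17.** *If a subquasivariety $\mathsf Q$ of $\mathbb V(\mathsf{BCA})$ has (AP) and fails (Z), then $\mathsf{BCA}\subseteq\mathsf Q$.*

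*Proof.* Some member has an index $s$ with $b=f(s)\ne0$. If $b=1$, it contains $\mathbf{WK}^e$. Otherwise, amalgamate two copies of it over the Boolean subalgebra $\{0,b,\neg b,1\}$. Use the inclusion for one copy, and the map exchanging $b$ and $\neg b$ for the other. The two copies of $s$ then have complementary $f$-values, so their join has $f$-value $1$. Hence the amalgam contains $\mathbf{WK}^e$. ∎

**Remark 18.** The quasivariety $\mathsf{NBCA}=\mathbb Q(\mathbf{WK}^e\times\mathbf B_2)$ fails (Z) and is properly contained in $\mathsf{BCA}$. So it does not have (AP), contrary to the final amalgamation theorem of [4]. The proof given there takes the image of an ultrafilter under a surjective homomorphism to be an ultrafilter, but that image can be the whole algebra.

**Theorem 19.** *Exactly eleven subquasivarieties of $\mathbb V(\mathsf{BCA})$ have (AP). They are the trivial one and*
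$$\mathbb Q(\mathbf B_2),\quad\mathbb Q(\mathbf S_2),\quad\mathsf V_{ZT},\quad\mathsf V_Z,\quad\mathsf{BCA},\quad\mathsf V_{DF},\quad\mathsf V_D,\quad\mathsf V_F,\quad\mathsf V_T,\quad\mathbb V(\mathsf{BCA}).$$

*Proof.* A finite member of $\mathsf V_Z$ has the form $\mathbf B_2^k\times S$. If non-trivial, it generates the same quasivariety as $\mathbf B_2$, $\mathbf S_2$ or $\mathbf B_2\times\mathbf S_2$. So the subquasivarieties of $\mathsf V_Z$ are exactly the trivial one and the first four displayed.

Define two triples with $B=2$:

- $\mathbf U$ has indexes $0<s<u$, with $f(s)=f(u)=1$;
- $\mathbf H$ has indexes $0<r<w$, with $f(r)=0$ and $f(w)=1$.

The algebras $\mathbf U\times\mathbf B_2$, $\mathbf U$, $\mathbf H$ and $\mathbf S_2$ distinguish the other six classes from one another.

To see that each listed class has (AP), take an amalgam $(B,S,f)$ in $\mathbb V(\mathsf{BCA})$. Replace $S$ by the set of joins $s_1\vee s_2$ of indexes from the two given algebras. The amalgam then inherits each of (Z), (T), (D), triviality of $B$, and triviality of $S$. To obtain (F), identify all indexes with $f$-value $1$, which preserves (D). For $\mathsf{BCA}$, identify all indexes with equal $f$-values. In either case the given algebras still embed, since they satisfy the condition in question.

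Conversely, let $\mathsf Q$ have (AP). By Lemma 17 we may assume $\mathsf{BCA}\subseteq\mathsf Q$. If $\mathsf Q$ fails (T), it contains $\mathbf S_2$, and it equals $\mathbb V(\mathsf{BCA})$ by Corollary 7. So assume (T). A failure of (D) then gives $\mathbf B_2\times\mathbf S_2\in\mathsf Q$, and a failure of (F) gives $\mathbf U\in\mathsf Q$.

Homomorphisms to $\mathbf{WK}^e$ separate Boolean elements, as well as indexes with different $f$-values. Hence a triple belongs to $\mathsf Q$ as soon as any two indexes $v_0<v_1$ with equal $f$-values are separated by a morphism into a member of $\mathsf Q$.

*Case 1: (D) and (F) both fail.* The algebras $\mathbf U\times\mathbf{WK}^e$ and $\mathbf{WK}^e\times(\mathbf B_2\times\mathbf S_2)$ belong to $\mathsf Q$, and both have Boolean algebra $2\times2$. Amalgamate them over $\mathbf U\times\mathbf B_2$, identifying the indexes $(s,0)<(u,0)$ of the first with the indexes $(1,0)<(1,1)$ of the second. Call these common indexes $s<u$.

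The index $w=(s,1)$ of the first algebra satisfies $f(w)=1$, $s\le w$ and $u\not\le w$. The index $r=(0,1)$ of the second satisfies $f(r)=0$ and $s\vee r=u$. Therefore $r$ and $w$ are incomparable in the amalgam, and $\{0,r,w,r\vee w\}$ gives a copy of $\mathbf{WK}^e\times\mathbf S_2$.

Every non-trivial member of $\mathsf V_T$ has homomorphisms to both $\mathbf{WK}^e$ and $\mathbf S_2$. By Corollary 7, it embeds in a power of their product. Hence $\mathsf Q=\mathsf V_T$.

*Case 2: (D) fails and (F) holds.* Any amalgam of $\mathbf B_2\times\mathbf S_2$ and $\mathbf{WK}^e$ over $\mathbf B_2$ contains $\mathbf H$. Let $v_0<v_1$ have equal $f$-values in a member of $\mathsf V_F$. Then $f(v_0)\ne1$, so some homomorphism $k\colon B\to2$ sends $f(v_0)$ to $0$. Send an index $v$ to $0$ if $v\le v_0$, to $w$ if $k(f(v))=1$, and to $r$ otherwise. Together with $k$, this is a morphism into $\mathbf H$ separating $v_0$ and $v_1$. Hence $\mathsf Q=\mathsf V_F$.

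*Case 3: (D) holds.* Assume $\mathsf Q\ne\mathsf{BCA}$. Let $(\mathcal P(Y),S',f')$ be a finite triple that satisfies (D), and also (F) if $\mathsf Q$ does. We show that it belongs to $\mathsf Q$. By local finiteness, this proves that $\mathsf Q$ is $\mathsf V_D$ or $\mathsf V_{DF}$.

Let $v_0<v_1$ in $S'$, with $f'(v_0)=f'(v_1)$. This set is non-empty by (D). Choose $(B,S,f)\in\mathsf Q$ and indexes $s<u$ with $f(s)=f(u)=b$, where $b\ne0$ by (D).

- If $\mathsf Q$ fails (F), choose them with $b=1$, and write $Y=\{1,\dots,k\}$.
- If $\mathsf Q$ satisfies (F), then $b\ne1$ and $f'(v_0)\ne Y$. Write $Y=\{0,1,\dots,k\}$ with $0\notin f'(v_0)$, and put $b_0=\neg b$.

We shall repeatedly replace $(B,S,f)$ by an extension in $\mathsf Q$. By amalgamating with a finite Boolean algebra, we may split $b$ into disjoint non-zero elements $b_1,\dots,b_k$. Identify $\mathcal P(Y)$ with the subalgebra $B_0$ of $B$ whose atoms are the $b_i$, for $i\in Y$. We need the following extension property.

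> (†) Suppose that $f$ maps a subsemilattice $S_0$ injectively into $B_0$. Then, in some extension, there is a homomorphism $\sigma\colon B_0\to S$ of semilattices with $f\sigma=\mathrm{id}$ and $\sigma(f(v))=v$ for all $v\in S_0$.

It is obtained by amalgamating, over $(B_0,S_0,f)$, with the Bochvar algebra $(B_0,B_0,\mathrm{id})$.

Applying (†) to $\{0,s\}$ gives $s=s_1\vee\dots\vee s_k$ with $f(s_i)=b_i$. We construct indexes $u_j$, for $j\in Y$, such that
$$f(u_j)=b_j,\qquad u_1\not\le s,\qquad s_i\le u_i\le s_i\vee u_j\quad(1\le i\le k,\ j\in Y).\tag{2}$$
Write $s_I=\bigvee_{i\in I}s_i$ and $u_I=\bigvee_{i\in I}u_i$.

First apply (†) to $\{0,s_{\{2,\dots,k\}},u\}$, and put $u_1=\sigma(b_1)\vee s_1$. Then $u_1\vee s=u$, so $u_1\not\le s$.

Suppose that $u_1,\dots,u_{j-1}$ have been constructed, with $2\le j\le k$. Let $S_0$ be generated by the elements $s_i$ and $u_i\vee s_j$, for $1\le i<j$. By the inequalities already obtained, each element of $S_0$ is $s_I$ or $u_I\vee s_j$ for some $I\subseteq\{1,\dots,j-1\}$. So $f$ is injective on $S_0$. Apply (†) and put $u_j=\sigma(b_j)\vee s_j$. Then $s_i\vee u_j=u_i\vee s_j$ for $1\le i<j$, which gives the required inequalities.

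If $0\in Y$, use (†) to choose $z$ with $f(z)=b_0$. For each $i\ge1$, apply (†) to $\{0,s_i,u_i\vee z\}$. This gives $z_i$ with $f(z_i)=b_0$ and $s_i\vee z_i=u_i\vee z$. Taking $u_0=z_1\vee\dots\vee z_k$ completes (2).

Now define $h\colon S'\to S$ by
$$h(v)=\begin{cases}s_{f'(v)}&\text{if }v\le v_0,\\ u_{f'(v)}&\text{otherwise.}\end{cases}$$
In the second case $f'(v)\ne\emptyset$, by (D). By (2), $u_I\vee s_{I'}=u_{I\cup I'}$ whenever $I\ne\emptyset$. Thus $h$ is a homomorphism, and $fh=f'$. Finally, $h(v_0)\le s$, whereas $u_1\le s\vee h(v_1)$ and $u_1\not\le s$. So $h$ separates $v_0$ and $v_1$. ∎

We do not determine the corresponding list for $n\ge5$.

## Appendix A

*Proof of Lemma 13.* Write $\operatorname{cl}Y$ for the least closed set containing $Y$. Let $Y\subseteq T_P$. If $Y$ contains $*$ and two vertices of different colors, then $\operatorname{cl}Y=\Omega_P$. Otherwise
$$\operatorname{cl}Y=Y\cup\{c_p:Y\text{ contains an edge of }G_p\}\ne\Omega_P.\tag{3}$$

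For $\omega\in\Omega_R$, let $\varphi_\omega$ be the corresponding coordinate of $\varphi$. We first find a set $h(\omega)\subseteq\Omega_P$ such that, for all $a\in F_P$,
$$\omega\in Z(\varphi(a))\iff h(\omega)\subseteq Z(a).\tag{4}$$

Suppose that the codomain of $\varphi_\omega$ belongs to $\mathsf K$. The Boolean algebra of $\mathbf F_P$ embeds in a finite power of $\{0,1\}$, with one coordinate for each factor in $\mathsf K$. So each of its ultrafilters comes from such a coordinate. By Lemma 3(3), $\varphi_\omega$ is the projection to some coordinate $\omega'$ followed by an embedding $\iota$. There are two possibilities.

(a) The map $\iota$ is an automorphism of $\mathbf W$ or of $\mathbf N$, or an embedding $\mathbf W\to\mathbf N$. Automorphisms preserve $W^\circ$ and $N^\circ$. An embedding $\mathbf W\to\mathbf N$ sends $W^\circ$ into $N^\circ$, and sends the upper fiber outside the lowest fiber of $\mathbf N$. So (4) holds with $h(\omega)=\{\omega'\}$. Moreover, $\ker\varphi_\omega=\kappa(h(\omega))$.

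(b) The map $\iota$ is an embedding $\mathbf N\to\mathbf W$. Its image is a proper subalgebra, so it lies in $W^\circ$, and (4) holds with $h(\omega)=\emptyset$. If this ever happens, then $\mathbf N$ has a single fiber and $\mathbf W$ does not embed in $\mathbf N$. In that event every $h(c_r)$ has the form $\{c_p\}$.

One situation remains.

(c) We have $\mathbf N=\mathbf S_2$ and $\omega=c_r$. Let $a_0$ be a $\cdot$-product of all the elements that $\varphi_\omega$ sends to $0$, and put $h(\omega)=Z(a_0)$. If $\varphi_\omega(a)=0$, then $Z(a_0)\subseteq Z(a)$. Conversely, this inclusion gives $a_0\cdot a=a_0$, because each factor has two fibers, and hence $\varphi_\omega(a)=0$. So (4) holds. It follows that $\kappa(h(\omega))\subseteq\ker\varphi_\omega$, with equality if $h(\omega)=\{c_p\}$.

In all cases, if $\omega\in T_R$, then $h(\omega)$ is a subset of $T_P$ with at most one element.

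Put $h(Y)=\bigcup_{\omega\in Y}h(\omega)$. Choose $a$ with $Z(a)=\operatorname{cl}h(Y)$. By (4), the closed set $Z(\varphi(a))$ contains $Y$, and hence contains $\operatorname{cl}Y$. By (4) again,
$$h(\operatorname{cl}Y)\subseteq\operatorname{cl}h(Y).\tag{5}$$
Let $C=\operatorname{cl}h(\Omega_R)$. By (C2) and (5), we have $\operatorname{cl}h(\{*,u,v\})=C$ for all vertices $u,v\in T_R$ of different colors.

*Case 1: $C\ne\Omega_P$.* By (3), all the sets $h(\{*,u,v\})$ equal $C\cap T_P$. If $C\cap T_P=h(*)$, then $h(T_R)=h(*)$. Otherwise choose $w\in(C\cap T_P)\setminus h(*)$. Of any two vertices of different colors, at least one is sent to $\{w\}$. So the vertices not sent to $\{w\}$ all have the same color, and each cycle has an edge with both ends sent to $\{w\}$.

Either way, for each $r\in R$ there is an edge $e$ of $G_r$ such that $h(e)$ has at most one element. By (C1) and (5), $h(c_r)\subseteq h(e)\subseteq T_P$. This excludes (b). By (a) and (c), every $\varphi_\omega$ depends only on coordinates in $T_P$, which is alternative (1) of the lemma.

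*Case 2: $C=\Omega_P$.* By (3), each set $h(\{*,u,v\})$ consists of $*$ and two vertices of different colors. So $h(\omega)$ is a singleton for every $\omega\in T_R$, and (b) does not occur. We regard $h$ as a map $T_R\to T_P$.

If $h(*)\ne*$, then exactly one of any two vertices of different colors is sent to $*$. This is impossible for three vertices of three different colors. Hence $h(*)=*$, and vertices of different colors are sent to vertices of different colors.

Fix $r\in R$. Any three consecutive vertices of $G_r$ have distinct images. So the images of three consecutive edges have no common point. By (C1) and (5), $h(c_r)\subseteq\operatorname{cl}h(e)$ for every edge $e$ of $G_r$. By (3), $h(c_r)$ is therefore disjoint from $T_P$.

The set $h(c_r)$ is also non-empty. This is immediate in situation (a). In situation (c), conditions (C3) and (5) give $\operatorname{cl}(\{*\}\cup h(c_r))=\Omega_P$, whereas $\{*\}$ is closed.

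It now follows from (3) that $h(c_r)=\{c_p\}$ for some $p\in P$, and that $h$ sends every edge of $G_r$ to an edge of $G_p$. Since three consecutive vertices have distinct images, $h$ runs around $G_p$ in a fixed direction. Thus $3p$ divides $3r$. Hence $p=r$, and $h$ permutes $G_r$.

We conclude that $R\subseteq P$ and that $h$ permutes $\Omega_R$, fixing each $c_r$. By (a) and (c), $\ker\varphi=\kappa(\Omega_R)$, which is alternative (2). ∎
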